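\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,booktabs}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\Zhat}{\hat{\ZZ}}\newcommand{\OO}{\mathcal O}
\newcommand{\calF}{\mathcal F}\newcommand{\calN}{\mathcal N}\newcommand{\calD}{\mathcal D}
\newcommand{\calB}{\mathcal B}\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\Sym}{\mathfrak S}\newcommand{\Alt}{\mathfrak A}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Mat}{M}
\newcommand{\smallmat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
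\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Counting modular curves of prime-power level by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sutherland and Zywina proved that exactly $248$ modular curves $X_G/\QQ$ of prime-power level have infinitely many rational points, $220$ of genus $0$ and $28$ of genus $1$. Their proof is a machine enumeration that starts from the tables of Cummins and Pauli. We give a proof that uses neither a computer nor these tables. An inequality coming from supersingular points confines the curves over $\CC$ to a few short towers. The models over $\QQ$ are then counted from the reflections of a sphere with marked points, or by Kummer theory.
\end{abstract}
\maketitle

\section{Introduction}

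The Galois action on the torsion of an elliptic curve $E/\QQ$ is described by a representation $\rho_E\colon\Gal(\overline\QQ/\QQ)\to\GL_2(\Zhat)$. Take an open subgroup $G\subseteq\GL_2(\Zhat)$ that contains $-I$ and has determinant $\Zhat^\times$. Apart from $j=0$ and $1728$, the curves $E$ for which $\rho_E$ can be conjugated into $G$ are those that come from rational points of the modular curve $X_G/\QQ$. One therefore wants to know when $X_G(\QQ)$ is infinite. We give a new proof of the answer for prime-power level.

\begin{theorem}[Sutherland--Zywina \cite{SZ}]\label{T:main}
Exactly $248$ conjugacy classes of open subgroups $G\subseteq\GL_2(\Zhat)$ of prime-power level, with $-I\in G$ and $\det(G)=\Zhat^\times$, have $X_G(\QQ)$ infinite. The curve $X_G$ has genus $0$ for $220$ of them and genus $1$ for the other $28$.
\end{theorem}

The proof in \cite{SZ} has three computational stages. It takes the congruence subgroups of genus at most $1$ from the machine classification \cite{CP}. It then searches subgroups of $\GL_2(\ZZ/N\ZZ)$ and finds $470$ candidates for $G$. Finally, it identifies $250$ Jacobians in Cremona's tables by counting points.

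We replace the first stage by Ogg's inequality (Lemma~\ref{L:ogg}), and the second by a count of reflections or of radicals (Lemma~\ref{L:forms}). What remains of the third is a $2$-descent that can be checked modulo~$16$.

\begin{example}
The six cusps of $X(4)$ form a regular octahedron. Its planes of symmetry fall into two classes, and the rotations commuting with the corresponding reflections form groups with $5$ and $4$ conjugacy classes. So $5+4=9$ of the curves in Theorem~\ref{T:main} become $X(4)$ over $\CC$.
\end{example}

\begin{remark}
The paper \cite{SZ} also tabulates generators and maps to the $j$-line. Our proof identifies each of the $248$ classes, but we do not reproduce those tables.
\end{remark}

\subsection{Overview}
The general lemmas are in \S\ref{S:general}. Pro-$2$ groups give towers of double covers of $X_0(2)$, and we treat genus $0$ in \S\ref{S:g0} and genus $1$ in \S\ref{S:g1}. The other groups of $2$-power level are found in \S\ref{S:rest2}, and the odd primes are handled in \S\ref{S:three} and \S\ref{S:five}. We add up the results in \S\ref{S:proof}.

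Besides the basic theory of modular and elliptic curves, we use Faltings' theorem \cite{Fal}, the classical fact that $y^2=x^3\pm x$, $x^3+y^3=1$ and $x^3+y^3=3$ have rank $0$, and the standard results recalled at the start of \S\ref{S:rest2} and \S\ref{S:five}.

\subsection{Related results}
Rouse and Zureick-Brown \cite{RZB} independently computed the curves of $2$-power level, and observed that nearly every step in their tower is a double cover. Rakvi \cite{Rak} and Karabiyik \cite{Kar} arrange modular curves of low genus and arbitrary level into families of twists. We share their point of view in Lemma~\ref{L:forms}(i), but their classifications are carried out by machine. The fifteen congruence subgroups in Table~\ref{table:tf} occur in Sebbar's list \cite{Seb}, and the curve of index $27$ that is surjective modulo $3$ is due to Elkies \cite{Elk}.

Bounding the index by counting supersingular points is Ogg's idea \cite{Ogg}; see \cite{Poo} for general level structures. The criterion for real points in Lemma~\ref{L:real} is from \cite{Zyw}, and the reciprocity argument there is from \cite{SZ}. We include proofs of all three.

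\subsection*{Notation and terminology}
We write $\bmu_n$ for the $n$th roots of unity, $\zeta_n=e^{2\pi i/n}$ and $\omega=\zeta_3$. The groups $C_n$ and $D_n$ are cyclic of order $n$ and dihedral of order $2n$. A prime $\ell$ is fixed in each section. From now on $G$ is an open subgroup of $\GL_2(\ZZ_\ell)$ with $-I\in G$ and $\det(G)=\ZZ_\ell^\times$, and $\Gamma$ is an open subgroup of $\SL_2(\ZZ_\ell)$ containing $-I$. When $G$ is given, $\Gamma=G\cap\SL_2(\ZZ_\ell)$. We view $\Gamma(N)$, $\Gamma_0(N)$ and $\Gamma_1(N)$ as open subgroups of $\SL_2(\ZZ_\ell)$, and let $\calB\subseteq\GL_2(\ZZ_\ell)$ be the group of matrices that are upper triangular modulo $\ell$.

\section{Modular curves and their forms}\label{S:general}

\subsection{Congruence curves}
Let $K=\QQ(\bmu_{\ell^\infty})$, and let $\calF$ be the field of modular functions of $\ell$-power level whose $q$-expansions have coefficients in $K$. It is Galois over $\QQ(j)$ with group $\GL_2(\ZZ_\ell)/\{\pm I\}$, which acts on $K$ through the determinant \cite[Ch.~6]{Shi}. (Conventions for this action differ by a transpose, which does not affect our counts.) The curves $X_G/\QQ$ and $X_\Gamma/K$ have function fields $\calF^G$ and $\calF^\Gamma$.

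We call $X_\Gamma$ a \emph{congruence curve}, and consider it up to isomorphism over the $j$-line. Its cusps are $K$-rational. If it has degree $\mu$ over the $j$-line, $e_2$ and $e_3$ elliptic points of orders $2$ and $3$, and $e_\infty$ cusps, then its genus is
\begin{equation}\label{E:genus}
g=1+\mu/12-e_2/4-e_3/3-e_\infty/2.
\end{equation}
The conjugacy class of $G$, or the curve $X_G$, is a \emph{form} of $X_\Gamma$. Since $G$ has full determinant, all its conjugates are conjugates under $\SL_2(\ZZ_\ell)$. So each class is a form of exactly one congruence curve.

We need two elementary facts about matrices. First,
\begin{equation}\label{E:two}
\Gamma_1(N)\text{ is topologically generated by }\smallmat1101\text{ and }\smallmat10N1\qquad(N=\ell^n>1).
\end{equation}
Indeed, row and column operations by these two groups of unipotents carry any element with upper left entry $a$ to $\operatorname{diag}(a,a^{-1})$, and $\smallmat1101\smallmat10{a-1}1$ is such an element.

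Second, let the \emph{layer} $V_n\subseteq\mathfrak{sl}_2(\FF_\ell)$ be the image of $\Gamma\cap\Gamma(\ell^n)$ in $\Gamma(\ell^n)/\Gamma(\ell^{n+1})$. Taking $\ell$th powers gives $V_n\subseteq V_{n+1}$ when $\ell^n>2$. In particular, the Frattini subgroup of $\Gamma(4)$ is $\Gamma(8)$.

\subsection{Supersingular points}
\begin{lemma}[Ogg's inequality]\label{L:ogg}
Every congruence curve satisfies
\[
\mu+3e_2+2e_3\le 60+36g\quad\text{if }\ell=2,\qquad \mu+3e_2+8e_3\le 60+48g\quad\text{if $\ell$ is odd}.
\]
\end{lemma}
\begin{proof}
If $\ell=2$, let $p=3$ and $E\colon y^2=x^3-x$. Otherwise let $p=2$ and $E\colon y^2+y=x^3$. Over $\FF_{p^2}$ the Frobenius of $E$ is the scalar $-p$, and $\Aut(E)/\{\pm1\}$ is $\Sym_3$ or $\Alt_4$, respectively.

The coarse moduli scheme for the group $\ZZ_\ell^\times\Gamma$ is smooth and proper over $\ZZ[1/\ell]$ \cite{DR}, and its geometric components have genus $g$. This group contains $-p$, so all points above $j(E)$ are $\FF_{p^2}$-rational. On one component they are the orbits of $\Aut(E)$ on $\Gamma\backslash\SL_2(\ZZ_\ell)$.

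Cyclic subgroups of order $4$ in $\SL_2(\ZZ_\ell)$ are conjugate under $\GL_2(\ZZ_\ell)$. Their normalizers have full determinant, so they are conjugate under $\SL_2(\ZZ_\ell)$. The same holds for order $6$. Hence an element of order $n\in\{2,3\}$ in $\Aut(E)/\{\pm1\}$ fixes $e_n$ cosets, and the number of orbits is $(\mu+3e_2+2e_3)/6$ or $(\mu+3e_2+8e_3)/12$. By Weil's bound it is at most $p^2+1+2pg$.
\end{proof}

The conjugacy just used also shows that $e_n>0$ whenever $\Gamma/\{\pm I\}$ has an element of order $n\in\{2,3\}$.

\subsection{Marked curves}
We \emph{mark} a congruence curve with its cusps and its elliptic points of each order.

\begin{lemma}\label{L:marked}
Let $\varphi\colon X_\Gamma\to X_{\Gamma'}$ be an isomorphism of marked curves over $\CC$.
\begin{enumerate}
\item It is induced by a $K$-automorphism of $\calF$. In particular, it matches the congruence covers of the two curves, together with their models over $K$.
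\item If it preserves the widths of the cusps, then it commutes with $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\varphi$ lifts to an automorphism of the upper half plane that preserves $\PP^1(\QQ)$. By elementary divisors, the lift is $\gamma\smallmat n001\gamma'$ with $\gamma,\gamma'\in\SL_2(\ZZ)$ and $n\ge1$. It multiplies the width of the cusp $\gamma'^{-1}\infty$ by $n$. So $n=1$ in case (ii). In general $n$ is a power of $\ell$, and $\tau\mapsto n\tau$ preserves $\calF$.
\end{proof}

Let $\calN=\Aut(\calF^\Gamma/\QQ(j))$, which is the normalizer of $\Gamma$ in $\GL_2(\ZZ_\ell)$ modulo $\Gamma$. Galois conjugates of congruence curves are congruence curves. So by (ii), $\calN$ is the group of all semilinear automorphisms of $X_\Gamma/K$ that preserve the marks and widths.

Let $A\subseteq\Sigma\subseteq\calN$ be the subgroups where $\det=1$ and $\det=\pm1$. Then $\Sigma$ is the group of holomorphic and antiholomorphic \emph{symmetries} of $X_\Gamma(\CC)$ with its marks and widths, and $A$ consists of the holomorphic ones. The group $A$ acts freely on the elliptic points, because $j$ is unramified there.

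\subsection{Complex conjugation and forms}
A \emph{mirror} is an antiholomorphic involution in $\Sigma$ that has a fixed point.

\begin{lemma}\label{L:real}
The mirrors are the elements of $\calN$ represented by matrices of order $2$ and determinant $-1$. Thus $X_G(\RR)\neq\emptyset$ if and only if $G$ contains such a matrix. If this holds and $X_G$ has genus $0$, then $X_G\simeq\PP^1_\QQ$.
\end{lemma}
\begin{proof}
A smooth real curve with a real point has infinitely many, so we may look above real $j\neq0,1728$. Complex conjugation acts on such a fiber through its action on the Tate module of a real elliptic curve. The matrices that occur are the conjugates of $\smallmat100{-1}$ and $\smallmat0110$, that is, all involutions of determinant $-1$. This proves the first two assertions.

In genus $0$, the conic $X_G$ has a $\QQ_p$-point for each $p\ne\ell$, by good reduction. If it has a real point, then it has a $\QQ_\ell$-point by Hilbert reciprocity, and hence a rational point.
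\end{proof}

We call a form \emph{rational} if $X_G\simeq\PP^1_\QQ$. For a mirror $c$, let $A_c$ be its centralizer in $A$. For $n=2,4,8$, put $\Delta_n=\{\pm1,\pm2^{n/2}\}$.

\begin{lemma}\label{L:forms}\hfill
\begin{enumerate}
\item The forms of $X_\Gamma$ correspond to the $A$-conjugacy classes of continuous homomorphic sections of $\det\colon\calN\to\ZZ_\ell^\times$.
\item Let $\ell=2$. Suppose that $\calF^\Gamma=K(w,y_1,\dots,y_k)$, where $j$ and the powers $y_i^{n_i}=f_i$ lie in $\QQ(w)$, and that $A=\Gal(\calF^\Gamma/K(w))=\prod\bmu_{n_i}$. Then the forms of $X_\Gamma$ are given, without repetition, by $y_i^{n_i}=d_if_i$ with $d_i\in\Delta_{n_i}$.
\item Let $\ell\le3$ and $g=0$. The number of rational forms is $\sum_c\nu(c)$, summed over the $A$-classes of mirrors. Here $\nu(c)$ is the number of $A_c$-classes of pro-$\ell$ elements $\gamma\in\calN$ that commute with $c$ and have determinant $1+2\ell$.
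\item If one such $\gamma$ centralizes $A_c$, then $\nu(c)$ is the number of conjugacy classes of elements of $\ell$-power order in $A_c$. For $\ell=3$ such a $\gamma$ always exists.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $G/\Gamma$ is the image of a section, and conversely. A matrix conjugating one such $G$ to another normalizes $\Gamma$, and $\calN=A\cdot(G/\Gamma)$. This proves (i).

In (ii), the equations supply one section. So the classes of sections form $H^1(\Gal(K/\QQ),A)=\prod(\QQ^\times\cap K^{\times n_i})/\QQ^{\times n_i}$. Now $-1$ is an $n$th power in $K$. A real radical lying in $K$ generates a real Galois extension of $\QQ$, so its square is rational and it lies in $\QQ\cup\sqrt2\,\QQ$. Hence $\Delta_n$ is a set of representatives.

Part (iii) follows from (i) and Lemma~\ref{L:real}, since $\ZZ_\ell^\times$ is the product of $\{\pm1\}$ and a copy of $\ZZ_\ell$ generated by $1+2\ell$. In (iv), the elements to be counted are $a\gamma$ with $a\in A_c$ of $\ell$-power order. For $\ell=3$, take for $\gamma$ the scalar $\sqrt7\in1+3\ZZ_3$.
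\end{proof}

We name symmetry groups of the sphere in the usual way. The group $C_{nv}$ is generated by $t\mapsto\zeta_nt$ and $t\mapsto\bar t$, the group $C_{nh}$ by $t\mapsto\zeta_nt$ and $t\mapsto1/\bar t$, and $D_{nh}$ by all three maps. The full groups of the tetrahedron and octahedron are $T_d$ and $O_h$. When (iv) applies, we get the following counts, where one $A_c$ is listed for each class of mirrors.
\begin{equation}\label{E:mirrors}
\begin{array}{c|ccccc}
\ell=2&C_{nv}\ (n\text{ even})&D_{2h}&D_{3h}&D_{4h}&O_h\\
A_c&C_2,C_2&D_2,D_2,D_2&D_3,C_2&D_4,D_2,D_2&D_4,D_2\\
\text{rational forms}&4&12&4&13&9\\\hline
\ell=3&C_{1v}&C_{3v}&C_{3h}&D_{3h}&T_d\\
A_c&1&1&C_3&D_3,C_2&C_2\\
\text{rational forms}&1&1&3&3&1
\end{array}
\end{equation}

\subsection{Curves of Fermat type}
Let $E_0$ be $y^2=x^3-x$ if $\ell=2$, and either $x^3+y^3=1$ or $x^3+y^3=3$ if $\ell=3$. We say that $X_\Gamma$ is of \emph{Fermat type} if it has a nonconstant $K$-morphism to $E_0$. This property passes to covers.

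\begin{lemma}\label{L:fermat}\hfill
\begin{enumerate}
\item Every form of a curve of Fermat type has finitely many rational points.
\item Let $\Gamma'$ be normal in $\Gamma$, and let $\eta$ be the pullback of an invariant differential under a $K$-morphism $f\colon X_{\Gamma'}\to E_0$. If the $\gamma^*\eta$ with $\gamma\in\Gamma/\Gamma'$ are linearly independent, then $X_\Gamma$ is of Fermat type.
\end{enumerate}
\end{lemma}
\begin{proof}
By Faltings' theorem we may assume in (i) that $g=1$. The Jacobian of the form then has complex multiplication, and is $\QQ$-isogenous to a curve $E$ with $j(E)=j(E_0)$. There is a $K$-isogeny $E\to E_0$, and all endomorphisms of $E_0$ are defined over $K$. So $E\simeq E_0$ over $K$.

If $\ell=2$, then $E$ is $y^2=x^3-dx$ with $d\in\Delta_4$, and is isogenous to $y^2=x^3\pm x$. If $\ell=3$, then $E$ is a sextic twist of $E_0$ by an element of $\QQ^\times\cap K^{\times6}=\{1,-27\}\QQ^{\times6}$, and is isogenous to $E_0$. All these curves have rank $0$; see \cite[Ch.~III]{ST} and \cite[Ch.~XIII]{HW}.

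For (ii), the map $\sum_\gamma f\circ\gamma$ is nonconstant and factors through $X_\Gamma$.
\end{proof}

\section{Pro-2 groups of genus 0}\label{S:g0}

Let $\ell=2$. After conjugation, a pro-$2$ group $G$ is joined to the Sylow subgroup $\calB$ by a chain of subgroups of index $2$. Thus $X_G$ is reached from $X_0(2)$ by double covers defined over $\QQ$.

Let $X$ be a congruence curve of genus $0$ above $X_0(2)$. A congruence double cover of $X$ is determined by its branch set $B$, which is an even set of marked points. The cover has genus $|B|/2-1$. In it, a cusp in $B$ has its width doubled, an elliptic point in $B$ disappears, and every other marked point is duplicated.

These sets $B$, together with $\emptyset$, form an $\FF_2$-vector space $W(X)$ under symmetric difference. Pullback along a congruence cover $X'\to X$ sends $W(X)$ into $W(X')$. By Lemma~\ref{L:marked}, $W(X)$ depends only on the marks and not on the widths.

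\subsection{Some square roots}
In terms of Jacobi's theta constants, put
\[
k=\theta_2^2/\theta_3^2,\quad k'=\theta_4^2/\theta_3^2,\quad v=\sqrt2\,\theta_2\theta_4/\theta_3^2,\quad u=v^2=2kk',\quad s=u^2,\quad r=\sqrt2\,(k+k').
\]
These functions lie in $\calF$, and $k^2+k'^2=1$ and $r^2=2+2u$. Legendre's function $k^2$ is a coordinate on $X(2)$, and $j=64(4-s)^3/s^2$. So $s$ is a coordinate on $X_0(2)$, with an elliptic point at $1$ and cusps $0$ and $\infty$ of widths $2$ and $1$.

\begin{lemma}\label{L:squares}
The functions $k$, $k'$, $1\pm k$, $\sqrt2\,v$, $2\pm r$ and $(1-v)(1-iv)$ are squares in $\calF$.
\end{lemma}
\begin{proof}
For $1\pm k$ and $\sqrt2\,v$, use the classical duplication formulas
\[
\theta_3^2+\theta_2^2=\theta_3(\tau/2)^2,\quad\theta_3^2-\theta_2^2=\theta_4(\tau/2)^2,\quad2\theta_2\theta_3=\theta_2(\tau/2)^2,\quad\theta_3\theta_4=\theta_4(2\tau)^2.
\]
Then $z=(\sqrt{1+k}+i\sqrt{1-k})/\sqrt2\in\calF$ satisfies $z^{\pm2}=k\pm ik'$, and
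\[
r\pm2=(\zeta_{16}^{-1}z\pm\zeta_{16}z^{-1})^2,\qquad(1-v)(1-iv)=(z\sqrt k-\zeta_8z^{-1}\sqrt{k'})^2.\qedhere
\]
\end{proof}

\subsection{Curves above a triangle}
The two double covers of $X_0(2)$ branched at the elliptic point are $X(2)$ and $X_0(4)$. Each is marked by three cusps, and we call them \emph{triangles}. In Table~\ref{table:tf}, semicolons separate the widths in the same way as the cusps, and a list of widths on $\bmu_n$ repeats around the circle.

\begin{table}[ht]
\begin{tabular}{llllr}
shape&cusps&widths&$\Sigma$&rational forms\\\toprule
triangle&$0,1,\infty$&$(2,2,2)$&$D_{3h}$&4\\
&&$(1,1,4)$&$C_{2v}$&4\\
square&$0,1,\infty,-1$&$(4,2,4,2)$&$D_{2h}$&12\\
&&$(8,1,2,1)$&$C_{2v}$&4\\
hexagon&$0,\infty;\pm1;\pm\sqrt2$&$(8,4;4;2)$, $(4,2;8;1)$, $(16,2;2;1)$&$C_{2v}$&$3\cdot4$\\
octahedron&$0,\infty;\bmu_4$&$(4,4;4)$&$O_h$&9\\
&&$(8,8;2)$&$D_{4h}$&13\\
&&$(16,4;1)$&$C_{4v}$&4\\
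bipyramid&$0,\infty;\bmu_8$&$(8,8;4)$, $(16,16;2)$&$D_{8h}$&$2\cdot13$\\
&&$(4,4;8,2)$&$D_{4h}$&13\\
&&$(2,2;16,1,4,1)$&$D_{2h}$&12\\
&&$(32,8;1)$&$C_{8v}$&4\\\bottomrule
\end{tabular}\medskip
\caption{Genus $0$ curves above a triangle}\label{table:tf}
\end{table}

\begin{proposition}\label{P:tf}
The congruence curves of genus $0$ above a triangle are the fifteen in Table~\ref{table:tf}. They have $117$ rational forms in all. Every congruence curve of genus $1$ above a triangle is of Fermat type.
\end{proposition}
\begin{proof}
For each shape we find the sets of size $2$ and $4$ in $W$. The widths then follow from the doubling rule.

\emph{Triangle and square.} By Lemma~\ref{L:squares}, all even sets lie in $W$. Each cover of a triangle is a square. On a square, a diagonal gives an octahedron and an edge gives a hexagon. The set of all four vertices gives $z^2=k(1-k^2)$, which is of Fermat type.

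\emph{Octahedron.} The pairs $\{\pm1\}$ and $\{\pm i\}$ are pulled back from the square, so by symmetry all three axes lie in $W$. They span $W$, because $X(4)$ is an octahedron and $\Gamma(4)$ has Frattini quotient of order $8$. An axis gives a bipyramid. A union of two axes is equivalent to $\bmu_4$, the pullback of the four vertices of the square, and so gives a curve of Fermat type.

\emph{Hexagon.} The curve $X_1(8)$ is a double cover of the square $X_0(8)$ with widths $1,1,2,4,8,8$, so it is a hexagon. By \eqref{E:two} we have $\dim W\le2$. Hence $W$ is spanned by the pullbacks $\{\pm1\}$ and $\{\pm\sqrt2\}$. Their union is the pullback of the four vertices. Each pair gives a biquadratic cover of the square branched at three vertices, which is also a double cover of an octahedron.

\emph{Bipyramid.} Here $\mu=48$, so $W$ contains no pair, by Ogg's inequality. Hence two sets of size $4$ in $W$ cannot share exactly three points. They cannot share exactly two either, since the compositum would have $g=3$ and $\mu=192>168$. Now $\bmu_4$ and $\zeta_8\bmu_4$ are pullbacks of unions of two axes, so they lie in $W$ and give curves of Fermat type. Any other $B\in W$ of size $4$ would be $\{0,\infty,a,b\}$ with $a\in\bmu_4$ and $b\in\zeta_8\bmu_4$. It would then share exactly two points with $-B\in W$.

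The groups $\Sigma$ can be read from the widths. For this, note that the cusps of a hexagon lie on a circle and one of them has a width shared by no other, and that a symmetry of a bipyramid preserves its equator.

It remains to count forms. The coordinate $t$ of the table is defined over $K$, since the cusps are. Let $\sigma$ fix $t$ and act on $K$ by $\zeta\mapsto\zeta^5$. It preserves marks and widths, so $\sigma\in\calN$. Unless $\Sigma$ is $C_{8v}$ or $D_{8h}$, all symmetries have coefficients in $\QQ(i)$ and commute with $\sigma$, so \eqref{E:mirrors} applies.

For $C_{8v}$ and $D_{8h}$, the mirror $t\mapsto\bar t$ has centralizer $\{\pm t\}$ or $\{\pm t^{\pm1}\}$. This commutes with $\sigma$, so the mirror contributes $2$ or $4$. The mirror $t\mapsto\zeta_8\bar t$ contributes the same, by the same argument in the coordinate $t/\zeta_{16}$. In $D_{8h}$ there is one more class, $c\colon t\mapsto1/\bar t$, and $\nu(c)$ counts the $A$-classes in $A\sigma$. Conjugating $a\sigma$ by the rotation $\zeta_8$ changes $m$ by $4$ if $a(t)=\zeta_8^mt$, and by $\pm2$ if $a(t)=\zeta_8^m/t$. Conjugating by $1/t$ changes the sign of $m$. So $\nu(c)=3+2=5$.
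\end{proof}

\subsection{Curves with elliptic points}
By Lemma~\ref{L:squares} there are $h,x,y\in\calF$ with
\[
h^2=\sqrt2\,v,\qquad x^2=2+r,\qquad y^2=(1-v)(1-iv).
\]
Table~\ref{table:ell} defines congruence curves by generators of their function fields over $K$. By Lemma~\ref{L:marked}, the map $u\mapsto1/u$ on $S_2$ extends to a $K$-automorphism $\iota$ of $\calF$. It sends $(v,r)$ to $(\pm1/v,\pm r/v)$, so it preserves $H$. We regard the images $R_2',R_4',Y_1',\tilde Y_1'$ of $R_2,R_4,Y_1,\tilde Y_1$ under $\iota$ as part of the table. It then has eleven curves of genus $0$ and eight of genus $1$.

\begin{table}[ht]
\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccc|cccccc}
&\multicolumn{9}{c|}{genus $0$}&\multicolumn{6}{c}{genus $1$}\\
&$S_1$&$S_2$&$S_4$&$S_8$&$R_2$&$R_4$&$H$&$L$&$P$&$Y_1$&$Y_2$&$Y_3$&$\tilde Y_1$&$\tilde Y_2$&$\tilde Y_3$\\\hline
generators&$s$&$u$&$v$&$h$&$r$&$x$&$v,r$&$v,y$&$v,r,y$&$r,xv$&$v,hr$&$v,hy$&$x,v$&$h,r$&$h,y$\\
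$\mu$&3&6&12&24&12&24&24&24&48&24&24&24&48&48&48\\
$e_2$&1&2&4&8&2&2&4&4&4&2&4&4&4&8&8\\
$|A|$&1&2&4&8&2&2&4&2&4&2&4&2&4&8&4\\
base&$s$&$s$&$s$&$s$&$u$&$r$&$u$&$v$&$v$&$r$&$u$&$v$&$r$&$u$&$v$
\end{tabular}\medskip
\caption{Curves with elliptic points}\label{table:ell}
\end{table}

Each curve is a Kummer cover of the line in the last row, and $A$ is the group of this cover. Except for $L$, $Y_3$ and $\tilde Y_3$, this follows from $|A|\le e_2$. In those three cases $\Gamma$ has image of order $2$ modulo $2$, so its normalizer fixes $s=v^4$. An element of $A$ thus multiplies $v$ by a root of unity. It preserves the set $\{-1,i\}$ of values of $v$ at the elliptic points, so it fixes $v$.

The nineteen curves are distinct. The invariants in the table separate all but the primed curves from their partners, and priming doubles the largest cusp width.

\begin{lemma}\label{L:45}
The eleven curves of genus $0$ have $45$ rational forms in all.
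\end{lemma}
\begin{proof}
The curve $S_1$ has one form. By Lemma~\ref{L:forms}(ii), each of $S_2,S_4,S_8,R_2,R_2',R_4,R_4'$ has four, and these are visibly rational. The forms of $H$ are $v^2=du$, $r^2=e(2+2u)$ with $d,e\in\Delta_2$. They have real points unless $d>0>e$, which leaves $12$. Put $t=(1+i)v$, so that $s=-t^4/4$ and $2y^2=t^2-2t+2$. The forms of $L$ are $z^2=d(t^2-2t+2)$ with $d\in\Delta_2$, and two have real points.

The field of $P$ is generated by $\xi$ and $\xi'$, where $\xi^2=(1-iv)/(1-v)$ and $\xi'^2=(1+iv)/(1-v)$. Its antiholomorphic symmetries are $(\xi,\xi')\mapsto(\pm\bar\xi',\pm\bar\xi)$. The two with equal signs are mirrors, and they form one class, with $|A_c|=2$. Everything is defined over $\QQ(i)$, so Lemma~\ref{L:forms}(iv) gives two rational forms. The total is $1+28+12+2+2=45$.
\end{proof}

\begin{proposition}\label{P:closed}
Suppose $X_G$ is a form of a genus $0$ curve $X$ in Table~\ref{table:ell}, and $X_{G'}\to X_G$ is a double cover of genus at most $1$. Over $K$, the curve $X_{G'}$ is in the table, lies above a triangle, or is of Fermat type.
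\end{proposition}
\begin{proof}
The covers of $S_1$ are $S_2$ and the triangles, so assume that $X$ lies above $S_2$. Let $B$ be the branch set; it has size $2$ or $4$. The set of all elliptic points is the branch set of $\sqrt{1-s}=1-2k^2$, and gives a cover of $X(2)$. We exclude this $B$ from now on. Using $\iota$, we may also omit $R_2'$ and $R_4'$.

\emph{The curve $S_2$.} The remaining pairs give $S_4$, $R_2$ and $R_2'$. The set of all four marks gives $z^2=u(1-u^2)$, which is of Fermat type.

\emph{The curve $H$.} There are two cusps above each of $v=0$ and $v=\infty$. The elliptic points $(v,r)=(\pm1,\pm2)$ form two \emph{rows}, $v=1$ and $v=-1$. The functions $y$, $h$, $x$ and their $A$-conjugates show that $W$ contains these sixteen sets:
\begin{itemize}
\item any union of rows, together with no cusps or all cusps;
\item one point from each row, together with the two cusps above $0$ or the two above $\infty$.
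\end{itemize}
Modulo these, an even set can be reduced to one with at most one elliptic point and at most two cusps. If the result is not empty, it is a pair containing a cusp. Its cover would have $g=0$, $\mu=48$ and $e_2\ge6$, against Ogg's inequality. So the sixteen sets are all of $W$.

A row gives $P$, and the set of cusps gives $\tilde Y_2$. Up to $A$ and $\iota$, a set of the second kind is the branch set of $x$ or of $z=hx$. The first gives $\tilde Y_1$. For the second we have $z^4=(r^2-2)(r+2)^2$, that is,
\[
\Big(\frac z{r+2}\Big)^4+1=2\Big(\frac{r+1}{r+2}\Big)^2.
\]
Over $K$ this is the curve $b^2=a^4-1$, which maps to $E_0$ by $(a^2,ab)$.

\emph{The curve $S_4$.} The cusps are $0,\infty$ and the elliptic points are $\bmu_4$. The space $W$ contains $\{0,\infty\}$, $\{1,-i\}$ and the rotations of $\{1,-i\}$. These span a hyperplane in the space of even sets. It is all of $W$, since $\{0,i\}$ pulls back to a pair of cusps on $H$. Up to rotation, $B$ is therefore $\{0,\infty\}$, $\{\pm i\}$, $\{1,-i\}$, $\{0,\infty,\pm i\}$ or $\{0,\infty,1,-i\}$. These give $S_8$, $H$, $L$, $Y_2$ and $Y_3$.

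\emph{The curve $R_2$.} The cusps are $\infty,\pm\sqrt2$ and the elliptic points are $\pm2$. The sets $\{\infty,2\}$, $\{\infty,-2\}$ and $\{\pm\sqrt2\}$ lie in $W$ and span a hyperplane. It is all of $W$, since $\{\infty,\sqrt2\}$ pulls back to a pair of cusps on $H$. Up to sign, $B$ is $\{\infty,-2\}$, $\{\pm\sqrt2\}$, $\{\infty,-2,\pm\sqrt2\}$ or $\{\pm2,\pm\sqrt2\}$. These give $R_4$, $H$, $Y_1$ and a cover of $z^2=u(1-u^2)$.

\emph{The curve $L$.} The elliptic points form the two fibers $v=-1$ and $v=i$, on which $y^2=2(1\pm i)$. These numbers are not squares in $K$, since $\QQ(\sqrt{1+i})$ is not Galois over $\QQ$. So $B$ contains both points of a fiber or neither. Each fiber lies in $W$ by pullback, and gives $P$. Ogg's inequality excludes a pair of cusps, and hence also its union with a fiber. The set of all cusps gives $\tilde Y_3$.

\emph{The curve $P$.} The cover has $\mu=96$, so Ogg's inequality forces $g=1$ and $e_2=0$. Thus $B$ is the excluded set.

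In the last two cases we use that $B$ is defined over $\QQ$ on $X_G$.

\emph{The curve $S_8$.} The form is $h^8=ds$ with $d\in\{\pm4,\pm64\}$, and its elliptic points are the roots of $h^8=d$. Each root is conjugate over $K$ to its negative, and has irrational square. So $B$ is $\{0,\infty\}$ or the pullback of a pair of elliptic points of $S_4$. The first violates Ogg's inequality, and the second gives $\tilde Y_2$ or $\tilde Y_3$.

\emph{The curve $R_4$.} The form is $x^2=d(2+r)$. Its four finite cusps satisfy $x^2=d(2\pm\sqrt2)$ and form one Galois orbit, which gives $\tilde Y_1$. Otherwise $B$ consists of $\infty$ and one elliptic point. Adjoining $\sqrt{1-s}$ as well would then give $g=0$ and $\mu=96$, which is impossible.
\end{proof}

By induction along the chain from $\calB$ to $G$, there are exactly $117+45=162$ classes of pro-$2$ groups with $X_G\simeq\PP^1_\QQ$.

\section{Pro-2 groups of genus 1}\label{S:g1}

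Put $w=2u$ and $t=(1+i)v$. By Lemma~\ref{L:forms}(ii), the genus $1$ curves of Table~\ref{table:ell} have the following forms:
\begin{align*}
Y_1&\colon z^2=\delta(r+2)(r^2-2),&\tilde Y_1&\colon a^2=d(r+2),\quad b^2=e(r^2-2);\\
Y_2&\colon z^4=\delta w(w+2)^2,&\tilde Y_2&\colon a^4=dw,\quad b^2=e(w+2);\\
Y_3&\colon z^2=\delta t(t^2-2t+2),&\tilde Y_3&\colon a^2=dt,\quad b^2=e(t^2-2t+2).
\end{align*}
The parameters run over $\Delta_2$, except that $\delta,d\in\Delta_4$ in the second line. Setting $z=ab$ gives unramified double covers $\tilde Y_m\to Y_m$, with $\delta$ in the class of $de$, $de^2$ and $de$, respectively. The forms of $Y_1'$ and $\tilde Y_1'$ have the same equations as those of $Y_1$ and $\tilde Y_1$, with a different map to the $j$-line.

Write $E(p,q)$ for the curve $y^2=x(x^2+px+q)$. The forms of $Y_1$, $Y_2$ and $Y_3$ are $E(-4\delta,2\delta^2)$, $E(0,2/\delta)$ and $E(-2\delta,2\delta^2)$. For $Y_2$, take $x=z^2/(\delta(w+2))$ and $y=z/\delta$. Each has exactly one rational point of order $2$.

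\begin{lemma}\label{L:rank}
The forms of $Y_1$, $Y_2$ and $Y_3$ of positive rank are those with $\delta\in\{-1,2\}$, $\delta\in\{-1,4\}$ and $\delta=1$, respectively.
\end{lemma}
\begin{proof}
We use descent along the $2$-isogeny from $E=E(p,q)$ to $E'=E(-2p,p^2-4q)$ \cite[Ch.~III]{ST}. Let $\alpha(E)$ be the group of square classes of those $m\mid q$ for which $mX^4+pX^2Z^2+(q/m)Z^4$ is a square for some coprime integers $X,Z$. It contains $q$ and all nonzero $x$-coordinates of rational points, and $2^{2+\operatorname{rank}}=|\alpha(E)|\,|\alpha(E')|$. For our curves both groups lie in $\Delta_2$. Since $E(p,q)\simeq E(4p,16q)$, every form occurs as $E$ or $E'$ below.
\[
\begin{array}{ccccl}
&\delta&E&E'&\\\hline
Y_1&2,-1&E(-8,8)&E(4,2)&(-1,1)\in E'(\QQ)\\
Y_2&4,-1&E(0,8)&E(0,-2)&(-1,1)\in E'(\QQ)\\
Y_3&1&E(-2,2)&E(4,-4)&(2,4)\in E'(\QQ)\\\hline
Y_1&1,-2&E(-4,2)&E(8,8)&-X^4+8X^2Z^2-8Z^4\\
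Y_2&1,-4&E(0,2)&E(0,-8)&-X^4+8Z^4\\
Y_3&-1&E(2,2)&E(-4,-4)&2X^4-4X^2Z^2-2Z^4\\
Y_3&\pm2&E(\mp4,8)&E(\pm8,-16)&2X^4\pm8X^2Z^2-8Z^4
\end{array}
\]
In every row $x\ge0$ on $E(\RR)$, so $\alpha(E)=\{1,2\}$. In the first three rows the point shown gives $\alpha(E')=\Delta_2$, so the rank is $1$. In the other rows the quartic shown is not a square modulo $16$ unless $X$ and $Z$ are both even. So $|\alpha(E')|=2$ and the rank is $0$.
\end{proof}

\begin{proposition}\label{P:27}
Exactly $27$ classes of pro-$2$ groups $G$ have $X_G$ of genus $1$ and $X_G(\QQ)$ infinite.
\end{proposition}
\begin{proof}
Consider the first curve of genus $1$ in the chain from $X_0(2)$ to $X_G$. It is not of Fermat type, so it is a form of a curve in Table~\ref{table:ell}, by Propositions~\ref{P:tf} and~\ref{P:closed}. All later steps are unramified double covers defined over $\QQ$. Such a cover is determined geometrically by a rational point of order $2$ on the Jacobian. So the only possible step from $Y_m$ is to $\tilde Y_m$, and likewise for $Y_1'$. A further step would give $\mu=96$ and $e_2>0$, against Ogg's inequality. Hence $X_G$ is one of the forms listed above.

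Lemma~\ref{L:rank} gives $2+2+2+1=7$ forms of $Y_1,Y_1',Y_2,Y_3$. A form of $\tilde Y_m$ counts if it lies above one of these and has a rational point. We go through the pairs $(d,e)$.
\begin{itemize}
\item For $\tilde Y_1$, the pairs $(-1,-2)$ and $(-2,-1)$ have no real points. There are rational points at $r=\infty$ for $(-1,1)$ and $(2,1)$, at $r=-2$ for $(1,2)$ and $(-2,2)$, at $r=-1$ for $(1,-1)$, and at $r=0$ for $(2,-2)$.
\item For $\tilde Y_2$, the pairs $(4,-1)$ and $(1,-2)$ have no real points. There are rational points at $w=\infty$ for $(-1,-1)$ and $(4,1)$, at $w=0$ for $(1,2)$ and $(-4,2)$, at $w=-1$ for $(-1,1)$, and at $w=-4$ for $(-4,-2)$.
\item For $\tilde Y_3$, the pairs $(-1,-1)$ and $(-2,-2)$ have no real points. There are rational points at $t=1$ for $(1,1)$ and at $t=2$ for $(2,2)$.
\end{itemize}
Including $\tilde Y_1'$, the total is $7+6+6+6+2=27$.
\end{proof}

\section{The remaining groups of 2-power level}\label{S:rest2}

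If $G\subseteq\GL_2(\ZZ_2)$ is not pro-$2$, it contains an element of order $3$. Identify $\ZZ_2^2$ with $\OO=\ZZ_2[\omega]$ so that this element is $\omega$, and let $\kappa$ be conjugation on $\OO$. Then $M:=\Mat_2(\ZZ_2)=\OO\oplus\OO\kappa$ and $\det(a+b\kappa)=a\bar a-b\bar b$.

The normalizer of $\bmu_3$ is $\calD=\OO^\times\langle\kappa\rangle$. Its centralizer and normalizer modulo $2^n$ are $U_n=\OO^\times(1+2^nM)$ and $U_n^+=U_n\langle\kappa\rangle$, the groups of $X_{\rm ns}(2^n)$ and $X_{\rm ns}^+(2^n)$. We recall from \cite{Bar} that $X_{\rm ns}^+(2^n)$ has genus $0$ for $n\le3$ and genus $2$ for $n=4$. The curve $X_{\rm ns}(4)$ has $g=e_2=0$, $\mu=8$ and two cusps, and $X_{\rm ns}(8)$ has genus $1$.

Let $T\simeq\bmu_6\times\ZZ_2$ be the group of elements of norm $1$ in $\OO$. If $a\in\OO$ has norm $-1$, then $a^2$ generates $T/\bmu_6$ topologically. Otherwise $a^2=\pm t^2$ with $t\in T$, and since $-1$ is not a square in $\OO$ we would get $a\in T$.

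\begin{proposition}\label{P:12}
Exactly $12$ classes of proper subgroups $G\subset\GL_2(\ZZ_2)$ are not pro-$2$ and have $X_G(\QQ)$ infinite. All have genus $0$.
\end{proposition}
\begin{proof}
Let $n$ be maximal with $G\subseteq U_n^+$, so that $1\le n\le3$. Let $J$ be the closed normal subgroup of $U_n^+$ generated by $\bmu_6$. We first show that $J\subseteq G$.

Take $\gamma\in G$ outside $U_{n+1}^+$. For one choice of sign, $\gamma\omega\gamma^{-1}\omega^{\pm1}=1+2^n(a+b\kappa)$ with $a+b\kappa\notin2M$. Here $b$ is a unit, since otherwise $\gamma\omega\gamma^{-1}$ would have order $6$ modulo $2^{n+1}$. Conjugating by $\omega$ multiplies $b$ by $\omega^2$. Squaring raises $n$ by one and preserves $b$ modulo $2$, because $a+b\kappa$ has even trace. Thus for each $m\ge n$, the group $G$ has elements $1+2^m(a+b\kappa)$ with $b$ arbitrary modulo $2$. Successive approximation gives $U_n^+=G\calD$. So every $U_n^+$-conjugate of $\bmu_3$ lies in $G$, and $J\subseteq G$.

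The Frattini argument gives $U_n^+=J\calD$. Hence $G=J(G\cap\calD)$ and $\Gamma=J(\Gamma\cap\calD)$. Suppose that $\Gamma$ meets $\OO^\times\kappa$. Then $G\cap\OO^\times$ has full determinant, so it contains an element of norm $-1$ and hence contains $T$. It follows that $G=U_n^+$. This gives the two proper subgroups $U_2^+$ and $U_3^+$. Both contain $\kappa$, so both curves are rational.

Otherwise $\Gamma=J(\Gamma\cap T)$. Then $\Gamma$ is normal in $U_n^+$, and $X_\Gamma$ is a cyclic cover of $X_{\rm ns}(2^n)$. It is determined by its degree $m$, which is a power of $2$.

\emph{The case $n=1$.} We saw above that $\Gamma\cap\Gamma(2)$ maps onto $\Gamma(2)/{\pm\Gamma(4)}$. This is the Frattini quotient of $\Gamma(2)/\{\pm I\}$, since a triangle has only three double covers. So $m=1$, and there are four forms $z^2=d(j-1728)$, all rational.

\emph{The case $n=2$.} The cover is branched only at the two cusps, so it has genus $0$, and Ogg's inequality gives $m\le4$. All of $m=1,2,4$ occur. Indeed, $a+4b\kappa\mapsto a\bmod16$ maps $U_2\cap\SL_2(\ZZ_2)$ homomorphically onto the image of $T$ modulo $16$, which is $\bmu_6\times C_4$.

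The image of $\Gamma$ modulo $4$ is $\bmu_6$, so $\calN=U_2^+/\Gamma$ and $|A|=2m$. No element of $U_2$ has trace $0$ and determinant $-1$, because $3x^2\not\equiv-1\pmod8$. So the mirrors are the $m$ images of the elements $t\kappa$ with $t\in T$. Conjugating $\kappa$ by $t\in T$ gives $t^2\kappa$, and conjugating by $a\kappa$ with $a\bar a=-1$ gives $-a^2\kappa$. Hence the mirrors form one $A$-class, and $|A_\kappa|=2$. This class is stable under $\calN$, so some element of determinant $5$ commutes with $\kappa$. It necessarily centralizes $A_\kappa$. By Lemma~\ref{L:forms}(iv), each $m$ gives two rational forms.

\emph{The case $n=3$.} It suffices to show that $X_{\rm ns}(8)$ is of Fermat type. Its group is $T\Gamma(8)=\bmu_3\Gamma'$, where $\Gamma'=T\Gamma(8)\cap\pm\Gamma(4)$. The three genus $1$ double covers of the octahedron $X(4)$ correspond to characters of $\pm\Gamma(4)/{\pm\Gamma(8)}$. These have product $1$ and are permuted cyclically by $\omega$. Since $\omega$ centralizes $\Gamma'$ modulo $8$, they agree on $\Gamma'$, and so are trivial there. The differentials of the three covers are independent, as they transform by distinct characters. Now apply Lemma~\ref{L:fermat}(ii).

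The total is $2+4+6=12$.
\end{proof}

\section{Groups of 3-power level}\label{S:three}

Let $\ell=3$, and suppose that $X_G(\QQ)$ is infinite. Then $G$ contains an involution $c$ of determinant $-1$. So its image $\bar G$ in $\PGL_2(\FF_3)=\Sym_4$ contains a transposition. Either $\bar G$ fixes a point of $\PP^1(\FF_3)$, or it is a non-normal $D_2$, a $D_4$, or $\Sym_4$.

\subsection{The reducible case}
\begin{proposition}\label{P:14}
There are $14$ classes for which $\bar G$ fixes a point. All have genus $0$.
\end{proposition}
\begin{proof}
We may assume that $G\subseteq\calB$. The group $\calB/\{\pm I\}$ is an extension of $\langle c\rangle$ by a pro-$3$ group. Every nonzero $\FF_3[c]$-module has a quotient of dimension $1$. Applying this to Frattini quotients, we join $\calB$ to $G$ by a chain whose steps are geometrically cyclic triple covers. In genus $0$ such a cover is given by a degree $0$ divisor modulo $3$ on the marked points. It has genus $0$ or $1$ when the support is a pair or a triple, respectively.

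\emph{The curve $X_0(3)$.} It has the coordinate $s=-27(\eta(3\tau)/\eta(\tau))^{12}=-27q+\cdots$, with an elliptic point at $1$ and cusps $0,\infty$ of widths $1,3$. Here $\Sigma=C_{1v}$. The off-diagonal entries give a surjection $\Gamma_1(3)\to\FF_3^2$, so all four cyclic triple covers are congruence. They are the curve $z^3=s(1-s)$, the curve $Z\colon x^3=s$, and $X(3)$ and $X_0(9)$. The first is $Y^2=X^3+16$, which is isogenous to $x^3+y^3=1$.

\emph{The curves $X(3)$ and $X_0(9)$.} Their cusps form regular tetrahedra, with widths $(3,3,3,3)$ and $(9,1,1,1)$. So $\Sigma=T_d$ and $C_{3v}$. Since $\Gamma(3)/\Gamma(9)=\FF_3^3$, all cyclic triple covers branched at the cusps are congruence. Every triple is equivalent to the pullback of $\{0,1,\infty\}$, and so gives a curve of Fermat type.

For a pair, place the vertices at $0,\infty,\zeta_{12}^{\pm1}$ and take a cube root. The cusps of the cover are $0$, $\infty$ and two equilateral triangles on the unit circle, offset by $20^\circ$. The widths are $(9,9;3;3)$, $(3,3;9;1)$ or $(27,3;1;1)$, with $\Sigma=D_{3h}$, $C_{3h}$ or $C_{3v}$. One of these curves is $X_1(9)$. By \eqref{E:two} and Lemma~\ref{L:marked}, all their congruence cyclic triple covers are therefore pulled back from the tetrahedron. Each such cover is branched along both triangles, and so has genus above $1$, or along one triangle, and so is the pullback of a triple.

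\emph{The curve $Z$.} It has cusps $0,\infty$ of widths $3,9$ and elliptic points $\bmu_3$, so $\Sigma=C_{3v}$. A pair containing a cusp would give $\mu=36$ and $e_3\ge6$, against Ogg's inequality.

Pairs of elliptic points do give congruence covers. To see this, give the $s$-line cone points of order $3$ at $0,1,\infty$; its orbifold group is then $\ZZ[\omega]\rtimes\bmu_3$. The subgroups belonging to $Z$ and $X(3)$ both have the shape $(1-\omega)\ZZ[\omega]\rtimes C_3$. Both have commutator subgroup $3\ZZ[\omega]$, with quotient $C_3^2$. So the $C_3^2$-cover of $Z$ branched at $\bmu_3$ is also a $C_3^2$-cover of $X(3)$ branched at cusps, and is congruence.

Up to rotation we obtain one curve $Z'\colon y^3=(1-\omega x)/(1-\omega^2x)$. It has $e_3=3$, so $A=C_3$. It has the mirror $y\mapsto1/\bar y$, so $\Sigma=C_{3h}$.

Now consider triples on $Z$. The triple $\bmu_3$ is the pullback of $\{0,1,\infty\}$. A triple with exactly one cusp is not congruence: adding a divisor supported on its two elliptic points gives a pair containing a cusp. Up to rotation this leaves $z^3=a\,x(1-x)$ with $a\in K^\times$. We have $x=-3q^{1/3}+\cdots$, so if $z\in\calF$ we may take $a=1/3$. The curve is then $Y^2=X^3+144$, which is isogenous to $x^3+y^3=3$.

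\emph{The curve $Z'$.} A triple cover has $\mu=108$. If $g\le1$, Ogg's inequality forces $g=1$ and $e_3=0$. The cover is then branched at the three elliptic points, so it is the pullback of $z^3=s(1-s)$.

Thus every curve of genus $1$ that arises is of Fermat type. By \eqref{E:mirrors}, the eight curves of genus $0$, in the order found, have $1+1+1+3+3+1+1+3=14$ rational forms. For each of these $|\bar G|$ divides $6$, so $\bar G$ does fix a point.
\end{proof}

\subsection{The irreducible case}
\begin{proposition}\label{P:7}
There are $7$ classes of proper subgroups for which $\bar G$ fixes no point. All have genus $0$.
\end{proposition}
\begin{proof}
In a quaternion basis, $\Sym_4$ acts on $\mathfrak{sl}_2(\FF_3)=\FF_3^3$ by the rotations of a cube, and the bracket is the cross product up to sign. The four nilpotent lines, which correspond to the cusps of $X(3)$, are the diagonals $(\pm1,\pm1,\pm1)$. The layers $V_n$ are $\bar G$-stable and satisfy $V_1+[V_1,V_1]\subseteq V_2$. By Ogg's inequality,
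\begin{equation}\label{E:108}
\mu=[\Sym_4:\bar G]\cdot3^{\sum\operatorname{codim}V_n}\le108.
\end{equation}

Suppose first that $\bar G$ is $D_2$ or $D_4$. The group $D_2$ acts by distinct nontrivial characters on the lines $\Lambda_1,\Lambda_2,\Lambda_3$ through $(1,0,0)$, $(0,1,1)$ and $(0,1,-1)$. The group $D_4$ exchanges $\Lambda_2$ and $\Lambda_3$.

We claim that $V_2=\FF_3^3$. If $V_1$ is a plane, this follows from the bracket. If $\dim V_1\le1$, then \eqref{E:108} leaves only one other possibility, namely that $\bar G=D_4$, $V_1=\Lambda_1$ and $V_2$ is a plane. But no $D_4$-stable plane contains $\Lambda_1$.

The group $G\cap(1+3\Mat_2(\ZZ_3))$ has determinant $1+3\ZZ_3$. Since $\mathfrak{sl}_2(\FF_3)$ has no trivial constituent, its image in $\Mat_2(\FF_3)$ is $V_1\oplus\FF_3I$. So $G$ has level dividing $9$. By Schur--Zassenhaus, each pair $(\bar G,V_1)$, taken up to conjugacy, gives exactly one class, and this class contains an involution of determinant $-1$.

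Compare $X_G$ with the curve of level $3$ below it. Unless $V_1=\FF_3^3$, a cusp splits completely if its diagonal lies in $V_1$, and has ramification index $3$ otherwise. An elliptic point belongs to a half-turn about a coordinate axis. It has one elliptic point above it if that axis lies in $V_1$, and three otherwise. As $e_3=0$, formula \eqref{E:genus} gives:
\[
\begin{array}{c|ccccc|cccc}
\bar G&\multicolumn{5}{c|}{D_2}&\multicolumn{4}{c}{D_4}\\
V_1&\FF_3^3&\Lambda_2+\Lambda_3&\Lambda_1+\Lambda_2&\Lambda_2&\Lambda_1&\FF_3^3&\Lambda_2+\Lambda_3&\Lambda_1&0\\\hline
\mu&6&18&18&54&54&3&9&27&81\\
e_2&2&6&2&6&2&3&5&7&9\\
e_\infty&2&2&4&6&6&1&1&3&9\\
g&0&0&0&1&2&0&0&0&1
\end{array}
\]
So we get six rational curves. In both cases of genus $1$, the layer $V_1$ lies in the plane orthogonal to $(1,1,-1)$. This plane contains just one diagonal, so it defines a cover of $X(3)$ branched at a triple, which is of Fermat type. The image of $\Gamma$ in $\Alt_4$ permutes the four such planes freely. The corresponding differentials transform by distinct characters of $\Gamma(3)$, so $X_\Gamma$ is of Fermat type by Lemma~\ref{L:fermat}(ii).

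Finally let $\bar G=\Sym_4$, which acts irreducibly. Since $G$ is proper, $V_1=0$, and then $V_2=\FF_3^3$ by \eqref{E:108}. A Sylow $2$-subgroup of $\SL_2(\ZZ/9\ZZ)$ fixes no nonzero vector of $\FF_3^3$, so its normalizer maps isomorphically onto $\SL_2(\FF_3)$. The image of $\Gamma$ modulo $9$ must be such a normalizer. Hence $\Gamma$ is unique up to conjugacy and $A=1$. The Frattini argument shows that $\det$ is onto on $\calN$, so there is exactly one form.

Here $\mu=27$ and $e_2=e_\infty=3$, so $g=1-e_3/3$. A conjugate of $\Gamma$ contains the group $\Aut(E)$ of order $24$ from Lemma~\ref{L:ogg}. Thus $e_3>0$ and $g=0$. The form has a real point because $\mu$ is odd.
\end{proof}

\section{The primes $\ell\ge5$}\label{S:five}

We use the following standard results.
\begin{itemize}
\item If $G\ne\GL_2(\ZZ_\ell)$, then $\Gamma$ does not map onto $\SL_2(\FF_\ell)$ \cite[IV, Lemma~3]{Se1}. Modulo $\ell$, the group $G$ then lies in a Borel subgroup, in the normalizer of a Cartan subgroup, or, if $\ell\equiv\pm3\pmod8$, in a group with projective image $\Sym_4$ \cite[\S2]{Se2}.
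\item The curve $X_0(N)$ has genus $0$ for $N=5,7,13,25$, and genus at least $2$ for primes $N\ge23$. For $N=11,17,19,49$ it is an elliptic curve of rank $0$ \cite{Li1}.
\item The curves $X_{\rm ns}^+(11)$ and $X_{\Sym_4}(11)$ are elliptic curves of ranks $1$ and $0$ \cite{Li2}. The genus of $X_{\rm ns}(7)$ is $1$, that of $X_{\rm s}^+(11)$ is $2$, and that of $X_{\rm s}^+(13)$, $X_{\rm ns}^+(13)$ and $X_{\Sym_4}(13)$ is $3$; see \cite{Bar,Li2,BC}.
\item An elliptic curve over $\QQ$ of conductor $N$ is a quotient of the Jacobian of $X_0(N)$ \cite{BCDT}.
\end{itemize}

\begin{proposition}\label{P:five}
For $\ell=5,7,13$ there are respectively $12,6,6$ classes of proper subgroups $G$ with $X_G(\QQ)$ infinite, all of genus $0$. For $\ell=11$ there is one, of genus $1$. For $\ell>13$ there are none.
\end{proposition}
\begin{proof}
First consider subgroups of $\calB$ of index prime to $\ell$. Such a group contains $\Gamma_1(\ell)$, so $\Gamma$ is determined by its index $d$ in $\Gamma_0(\ell)$, which divides $(\ell-1)/2$. The group $\calN$ is abelian and $A=C_d$. So there are $d$ forms, which differ by characters $\ZZ_\ell^\times\to C_d$. These characters are even, so every form contains $\smallmat100{-1}$. For $\ell=7$ and $13$, formula \eqref{E:genus} gives $g=0$ when $d\le3$, and $g=2$ when $d=6$.

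\emph{The case $\ell\ge11$.} Ogg's inequality gives $\mu\le108$. If $G\subseteq\calB$, then $\ell=13$ and $[\calB:G]<13$, which gives $1+2+3=6$ classes. Otherwise $\mu\ge\ell(\ell-1)/2$, so $\ell\le13$, and $X_G$ must cover $X_{\rm ns}^+(11)$. That curve has $\mu=55$, so the two are equal.

For $\ell=5$ or $7$, a curve $X_G$ of genus $1$ has Jacobian of conductor dividing $\ell^2$, and hence of rank $0$. So we may assume that $g=0$, and then $\mu+3e_2+8e_3\le60$.

\emph{The case $\ell=7$.} If $\mu=56$, then $\Gamma$ contains an element of order $3$, so $e_3>0$ and the inequality fails. Hence a subgroup of $\calB$ has index prime to $7$, which gives $1+3$ classes. For the same reason $X_{\rm s}^+(7)$, which has $\mu=28$, has no proper cover to consider.

A proper cover of $X_{\rm ns}^+(7)$, which has $\mu=21$, must be double. The projective image of $\Gamma$ then has order $4$ and is normal in $D_8$, so it is cyclic. This gives $X_{\rm ns}(7)$, of genus $1$. The curves $X_{\rm s}^+(7)$ and $X_{\rm ns}^+(7)$ have genus $0$ and real points, so there are $6$ classes in all.

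\emph{The case $\ell=5$.} Let $\bar\Gamma\subsetneq\Alt_5$ be the image of $\Gamma$ in $\PGL_2(\FF_5)=\Sym_5$. Suppose first that $\Gamma\supseteq\Gamma(5)$; then $g=0$ automatically. Let $\bar\calN$ be the normalizer of $\bar\Gamma$ in $\Sym_5$ modulo $\bar\Gamma$. Then $\calN$ consists of the pairs $(x,d)\in\bar\calN\times\ZZ_5^\times$ such that $x$ is even exactly when $d$ is a square.

A section is given by the image $x$ of a topological generator of $\ZZ_5^\times$, which is any odd element with $x^4=1$. By Lemma~\ref{L:real}, the form is rational exactly when the coset $x^2$ contains an involution of $\Alt_5$. Counting these $x$ up to conjugacy by even elements gives nine classes:
\[
\begin{array}{c|cccccccc}
\bar\Gamma&\Alt_4&D_5&D_3&C_5&D_2&C_3&C_2&1\\
\bar\calN&C_2&C_2&C_2&C_4&\Sym_3&D_2&D_2&\Sym_5\\\hline
\text{rational forms}&1&1&1&2&1&0&2&1
\end{array}
\]

Now suppose that $\Gamma\not\supseteq\Gamma(5)$. As $\mu\le60$, we have $\mu=5[\Alt_5:\bar\Gamma]$, the layer $V_1$ is a plane, and $\bar\Gamma$ is $\Alt_4$, $D_3$, $D_5$ or $C_5$. The group $\Alt_4$ preserves no plane. For $D_3$ we would have $\mu+3e_2+8e_3\ge61$. So we may assume that $G\subseteq\calB$, and $\Gamma\cap\Gamma_1(5)$ has index $5$ in $\Gamma_1(5)$.

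By \eqref{E:two}, this subgroup is the kernel of a linear form in the entries $b,c$ of $\smallmat ab{5c}d$ modulo $5$. An element of $G$ of nonsquare determinant scales $b$ and $c$ by $2$ and $3$, in some order. So the form is a multiple of $b$ or of $c$. Since $\bar\Gamma\supseteq C_5$, it is a multiple of $c$, and the subgroup is $\Gamma^*=\Gamma_1(5)\cap\Gamma_0(25)$. Its curve has genus $0$, being isomorphic to $X(5)$ under $\tau\mapsto5\tau$.

The group $\calB/\ZZ_5^\times\Gamma^*$ is the Frobenius group of order $20$, in which the image of $\Gamma$ has order $2$ or $1$. We repeat the count with this group in place of $\Sym_5$. For order $2$ we have $\bar\calN=C_2$ and one rational form. For order $1$ we get the two classes of elements of order $4$. The total is $9+3=12$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Subgroups of $\GL_2(\Zhat)$ of $\ell$-power level correspond to open subgroups of $\GL_2(\ZZ_\ell)$, compatibly with conjugation. Only the full group occurs for more than one $\ell$. We collect the result of \S\ref{S:g0} and Propositions~\ref{P:27}, \ref{P:12}, \ref{P:14}, \ref{P:7} and~\ref{P:five}:
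\[
\begin{array}{c|ccccccc|c}
&\text{level }1&\ell=2&\ell=3&\ell=5&\ell=7&\ell=11&\ell=13&\text{total}\\\hline
\text{genus }0&1&162+12&14+7&12&6&0&6&220\\
\text{genus }1&0&27&0&0&0&1&0&28
\end{array}
\]
Curves of higher genus have finitely many rational points by Faltings' theorem. So there are $220+28=248$ classes.\qed

\end{document}
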